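\documentclass[prd,aps,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Proposal for a shape-independent null experiment to search for
Randall-Sundrum corrections to Newton's law below one micron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Randall-Sundrum (RS) brane-world model adds a term of relative size
$l_s^2/r^2$ to Newton's potential. A search for this term has to remove
a much larger Newtonian signal, which depends on imperfectly known
shapes and densities. We propose a torsion balance experiment in which
one rigid source is moved to randomly drawn positions. We prove that the
Newtonian part of the mean signal is then exactly zero, whatever the
mass distributions of source and pendulum, and that no finite list of
positions fixed in advance has this property. For white noise the
procedure attains, in a long run, the smallest variance possible for any
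such null test. We calculate the signal for two tungsten discs and
estimate the tolerances. With a torque resolution of $10^{-17}$ N\,m,
the projected sensitivity is $l_s=0.55$ micron at one standard
deviation. This is a factor of $250$ in strength below the present
limit.
\end{abstract}
\maketitle

General relativity describes gravitation in four dimensions, while
string theory and the brane-world models inspired by it require more.
In these models ordinary gravity is recovered at large distances, and
the extra dimensions appear as a correction at small ones. The length
that separates the two regimes is not predicted and has to be sought by
experiment.

We consider the Randall-Sundrum (RS) model with a single brane
\cite{rs}. Two point masses have the potential energy \cite{gt}
\begin{equation}
U(r)=-\frac{Gm_1m_2}{r}\Big(1+\frac{\beta}{r^2}\Big),\qquad
\beta\equiv l_s^2=\frac23\,l^2 , \label{U}
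\end{equation}
where $l$ is the anti-de Sitter radius. The next correction is smaller
than the $\beta$ term by a factor of order $(l/r)^2\ln(r/l)$
\cite{callin}. It is negligible for $l\lesssim1\,\mu$m and
$r\ge300\,\mu$m, the range of interest here.

The best laboratory limits come from torsion balances; see
Ref.~\cite{murata} for a recent review. At $68\%$ confidence, the
Washington group found $|\beta|<130\,\mu{\rm m}^2$ \cite{adel}, and the
Huazhong group $|\beta|<75\,\mu{\rm m}^2$, or $l_s<8.7\,\mu$m
\cite{tan}. These experiments, like the later one of Ref.~\cite{lee},
compare the data with a Newtonian torque calculated from measured
shapes and densities. Azam, Sami, Unnikrishnan and Shiromizu
\cite{azam} proposed to balance a gold ball against a silver ball of
equal mass, and projected a reach of $l_s=10\,\mu$m. At that value their
signal is a shift of an equilibrium point by a few nanometers, which an
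equal error in the location of the balls would imitate. The space
proposal ISLES \cite{isles} uses a wide disc as a nearly null source,
and so relies on the uniformity of the disc.

Laplace's equation has been used before to reduce this dependence on
metrology. Paik's gradiometer test \cite{paik} is independent of the
source, but needs a detector whose finite baseline is accounted for. The
pendulum and source of Boynton {\it et al.} \cite{boynton} make the
Newtonian error second order in the fabrication errors. Closest to our
method are the tower experiments \cite{tower}. They compare gravity above
the ground with the harmonic continuation of a ground survey, and Thomas
\cite{thomas} studied how to lay out the survey. There the detector is
pointlike, the surface is unbounded, and unsampled structure leaves a
residual error.

The experiment we propose has no error from unknown shapes or densities,
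at any order, for extended bodies at arbitrarily small separation. The
main idea is that the Newtonian torque between two rigid bodies is a
harmonic function of their relative displacement. Its value at one
position therefore equals a known average over surrounding positions,
while the RS torque violates this equality. The two balls of
Ref.~\cite{azam} are in effect replaced by one body and an average of its
own translates. The average is taken by random sampling, which turns the
unsampled structure into a statistical error that is measured along with
the signal. The tools are classical: harmonic measure and its sampling
\cite{kakutani}, randomized designs \cite{fisher}, and the link between
optimal designs and uniform approximation \cite{kiefer}. What we add is
the resulting exact null test, the proof that it is optimal, and a design
that reaches below one micron.

We begin with the torque. Let coordinate axis $2$ lie along the fibre.
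The pendulum, of density $\rho_p({\bf p})$, is held at a fixed angle by
feedback. The source, of density $\rho_s({\bf q})$, includes everything
that moves rigidly with it. It is translated by a vector ${\bf x}$ in a
compact convex region $\Omega$ with nonempty interior, and never touches
the pendulum. Put ${\bf y}={\bf q}+{\bf x}-{\bf p}$, $r=|{\bf y}|$ and
$\partial_j=\partial/\partial x_j$. By Eq.~(\ref{U}) the torque is
\begin{align}
N({\bf x})&=G\!\int\! d^3p\,d^3q\,\rho_p\rho_s\,
(p_3\partial_1-p_1\partial_3)\Big(\frac1r+\frac{\beta}{r^3}\Big)
\nonumber\\
&\equiv N_0({\bf x})+\beta s({\bf x}). \label{N}
\end{align}
The coefficients $p_1,p_3$ do not depend on ${\bf x}$. Since
$\nabla^2r^{-1}=0$ and $\nabla^2r^{-3}=6r^{-5}$,
\begin{align}
\nabla^2N_0&=0, \label{harm}\\
\nabla^2s&=30G\!\int\! d^3p\,d^3q\,\rho_p\rho_s\,
\frac{p_1y_3-p_3y_1}{r^7}. \label{lap}
\end{align}

Choose an interior point ${\bf x}_0$ of $\Omega$. Let
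$\langle\cdot\rangle$ be the average over the boundary of $\Omega$ with
the harmonic measure seen from ${\bf x}_0$. This is the distribution of
the point where a Brownian path started at ${\bf x}_0$ first meets the
boundary \cite{kakutani}. It depends only on $\Omega$ and ${\bf x}_0$.
Green's identity gives, for any smooth $F$,
\begin{equation}
\langle F\rangle-F({\bf x}_0)=
\int_\Omega g({\bf x}_0,{\bf x})\,\nabla^2F\,d^3x, \label{green}
\end{equation}
where $g>0$ is the Dirichlet Green's function. Hence
\begin{equation}
\langle N\rangle-N({\bf x}_0)=\beta S,\qquad
S\equiv\langle s\rangle-s({\bf x}_0). \label{S}
\end{equation}
We assume $\nabla^2s>0$ in $\Omega$, so that $S>0$. This is verified
below for the proposed apparatus.

The measurement consists of $n$ cycles. In cycle $i$ a point
${\bf X}_i$ is drawn afresh from the harmonic measure. The torque is read
once at ${\bf X}_i$ and once at ${\bf x}_0$, in an order decided by a
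fair coin. Call the readings $Y_i$ and $Y_i^0$. Let $h_i$ be any function,
harmonic in $\Omega$ and continuous up to the boundary, that is chosen
before the draw. It may be a rough Newtonian model or a fit to earlier
cycles. We form
\begin{equation}
\Delta_i=Y_i-Y_i^0-h_i({\bf X}_i)+h_i({\bf x}_0),\qquad
\hat\beta=\frac1{nS}\sum_i\Delta_i. \label{est}
\end{equation}
Each reading is $N$ plus a background. The background may drift and be
correlated in time, but is assumed independent of the draws. Our first
result is the following.

(A) {\it For all $\rho_p$ and $\rho_s$ and any choice of the $h_i$, the
mean of $\Delta_i$ is exactly $\beta S$, and}
\begin{equation}
{\rm Var}\,\hat\beta=\frac1{n^2S^2}\sum_i(\sigma_i^2+V_i). \label{var}
\end{equation}
{\it Here $\sigma_i^2$ is the mean square difference of the background
between the two readings, and $V_i$ is the expected variance of $N-h_i$
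under the harmonic measure.}

To prove this, condition on the whole background and on the earlier
draws, so that $h_i$ is fixed. By Eqs.~(\ref{green}) and (\ref{S}), the
difference of $N-h_i$ between ${\bf X}_i$ and ${\bf x}_0$ has mean
$\beta S$. The coin gives the background difference a random sign, so it
has zero mean and is uncorrelated with ${\bf X}_i$. Thus
$\Delta_i-\beta S$ has zero conditional mean and mean square
$\sigma_i^2+V_i$. Different cycles are then uncorrelated, and
Eq.~(\ref{var}) follows.

For the same reason, the sample variance of the $\Delta_i$ divided by
$nS^2$ is an unbiased estimate of Eq.~(\ref{var}). A wrong model $h_i$
enlarges the error bar but cannot shift the mean. The densities are
needed only for the scale factor $S$, and an error in $S$ cannot produce
a signal when $\beta=0$.

We now ask whether one could do better, and whether the random draws are
needed. Call an estimator {\it null} if its mean equals $\beta$, apart
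from terms of second order in $\beta$ and in an arbitrary small change of
$\rho_s$. The estimator (\ref{est}) is null. We make three mild
assumptions. The source contains a ball $B$ on which $\rho_s$ is bounded
away from zero. Matter in $B$ exerts a Newtonian torque that is not
identically zero. Finally, from every ${\bf x}\in\Omega$ the source can
be withdrawn to infinity along axis $3$ without touching the pendulum.
Let $S_*$ be the largest value of $S$ over the choice of ${\bf x}_0$.

(B) {\it Suppose $2n$ readings are taken in $\Omega$ with independent
Gaussian errors of variance $\sigma^2$. However the positions are chosen,
randomly or in the light of earlier readings, every null estimator obeys,
at $\beta=0$,}
\begin{equation}
{\rm Var}\,\hat\beta\ge\frac{2\sigma^2}{nS_*^2}. \label{bound}
\end{equation}
{\it The procedure (\ref{est}) approaches equality as $n\to\infty$, with
no prior model of the Newtonian torque.}

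(C) {\it If the positions are a finite list fixed in advance, no null
estimator exists.}

Both statements rest on a lemma. Let $N_0[\eta]$ and $s[\eta]$ denote the
terms of Eq.~(\ref{N}) with $\rho_s$ replaced by a bounded function
$\eta$ supported in $B$. We claim that the functions $N_0[\eta]$
approximate uniformly every function that is harmonic inside $\Omega$ and
continuous up to the boundary. Since $\Omega$ is convex, a small dilation
and the harmonic Runge theorem \cite{ag} show that harmonic polynomials
are dense among these functions. By the Hahn-Banach theorem it is
therefore enough to prove that a signed measure $w$ on $\Omega$ which
annihilates all $N_0[\eta]$ annihilates all harmonic polynomials.

Let $T({\bf q})$ be the Newtonian torque due to a unit mass at
${\bf q}$. The function $\int T({\bf q}+{\bf x})\,dw({\bf x})$ vanishes
for ${\bf q}\in B$. It is harmonic, hence analytic, along the path of
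withdrawal, so it vanishes for all large $q_3$. There the plane wave
expansion of $1/r$ gives
\begin{align}
T({\bf q})&=\int d^2k\,C({\bf k})\,
e^{i{\bf k}\cdot{\bf q}_\perp-kq_3},\\
C({\bf k})&=\frac{G}{2\pi k}\int d^3p\,\rho_p\,(ik_1p_3+kp_1)\,
e^{-i{\bf k}\cdot{\bf p}_\perp+kp_3},\nonumber
\end{align}
where $\perp$ denotes components $1,2$ and $k=|{\bf k}|$. Fourier
inversion gives $CW=0$, with
\begin{equation}
W({\bf k})=\int e^{i{\bf k}\cdot{\bf x}_\perp-kx_3}\,dw({\bf x}).
\end{equation}
The function $C$ is real analytic for ${\bf k}\neq0$. It is not
identically zero, since otherwise $T$ would vanish along the path and on
$B$. Its zeros therefore have empty interior, and $W=0$ by continuity.
Put ${\bf k}=k(\cos\phi,\sin\phi)$ and expand in $k$. We find that $w$
annihilates $(x_3-ix_1\cos\phi-ix_2\sin\phi)^m$ for all $m$ and $\phi$.
The Fourier coefficients in $\phi$ of this polynomial are nonzero
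multiples of all the solid harmonics of degree $m$. This proves the
lemma.

To derive Eq.~(\ref{bound}), let $H$ be the harmonic function equal to
$s$ on the boundary. Its value at ${\bf x}_0$ is $\langle s\rangle$, so
$0\le H-s\le S_*$ throughout $\Omega$. The harmonic function $H-S_*/2$ is
thus within $S_*/2$ of $s$. (This is the best harmonic approximant of
Hayman, Kershaw and Lyons \cite{hkl}.) By the lemma, for any
$\epsilon>0$ there is an $\eta$ with
$|s-N_0[\eta]|\le S_*/2+\epsilon$.

Compare the hypothesis $(\beta,\rho_s)=(0,\rho_s)$ with
$(\delta,\rho_s-\delta\eta)$, whose density is nonnegative for small
$\delta>0$. At any position the two mean readings differ by
$\delta(s-N_0[\eta])-\delta^2s[\eta]$. The magnitude of this difference
is at most $M=\delta(S_*/2+\epsilon)+O(\delta^2)$. The rule for choosing
positions cancels from the likelihood ratio ${\cal L}$. Integrating out
the readings one at a time, last to first, gives
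${\rm E}\,{\cal L}^2\le\exp(2nM^2/\sigma^2)$ under the first hypothesis.
For a null estimator,
${\rm E}[({\cal L}-1)\hat\beta]=\delta+O(\delta^2)$. The Cauchy-Schwarz
inequality, used as in Ref.~\cite{cr}, now gives
\begin{equation}
{\rm Var}\,\hat\beta\ge
\frac{[\delta+O(\delta^2)]^2}{\exp(2nM^2/\sigma^2)-1}.
\end{equation}
Letting $\delta\to0$ and then $\epsilon\to0$ yields Eq.~(\ref{bound}).

For the approach to equality, choose ${\bf x}_0$ so that $S=S_*$. In
Eq.~(\ref{var}) we have $\sigma_i^2=2\sigma^2$, so we need only make the
$V_i$ small. Take the harmonic polynomials up to a degree high enough to
approximate $N$ on the boundary within $\epsilon$. Orthonormalize them
with respect to $\langle\cdot\rangle$, obtaining $P_1,P_2,\dots$. Let the
coefficient of $P_m$ in $h_i$ be the mean of $Y_jP_m({\bf X}_j)$ over
$j<i$. Each coefficient has mean square error $O(1/i)$, so
$V_i\le\epsilon^2+O(1/i)$. Since $\epsilon$ is arbitrary, (B) is proved.

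For (C), choose a plane on which the listed positions have distinct
projections. The real part of a complex interpolating polynomial in that
plane is a harmonic polynomial, and it can take any prescribed values at
the positions. By the lemma, the values of the $N_0[\eta]$ there form a
dense subspace of a finite dimensional space, and hence the whole space.
Some $\eta$ therefore has $N_0[\eta]=s$ at every listed position. The
hypotheses $(\delta,\rho_s)$ and $(0,\rho_s+\delta\eta)$ then give
identical data, although a null estimator would have means
$\delta+O(\delta^2)$ and $O(\delta^2)$. This proves (C). The random
procedure escapes because the mass distribution cannot depend on the
draws.

We turn to the apparatus. The test mass is a vertical tungsten disc of
density $\rho=19.3$ g/cm$^3$, radius $a=40$ mm and thickness $t=0.5$ mm.
Its centre is at $p_1=L=150$ mm and its front face is at $p_3=0$. The half
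of the pendulum that carries it lies in $p_1\ge0$,
$-50\,{\rm mm}\le p_3\le0$, and has a mass below $0.1$ kg. The other half
is its image under a half turn about the fibre. The source is a parallel
tungsten disc of radius $b=75$ mm and thickness $u=1$ mm, behind a
stationary conducting membrane. With its supports it has a mass below
$5$ kg, and it stays in $q_1+x_1\ge50$ mm, $q_3+x_3>0$. We let $z=x_3$ be
the gap between the discs and ${\bf x}_\perp$ the offset of their axes.
The region $\Omega$ is the cylinder
\begin{equation}
d\le z\le D,\qquad |{\bf x}_\perp|\le R,
\end{equation}
with $d=0.3$ mm, $D=3.3$ mm and $R=10$ mm. The point ${\bf x}_0$ is on the
axis at $z_0=1.05$ mm.

First let the source disc be infinite. The integral of $r^{-3}$ over a
plane at distance $\zeta$ is $2\pi/\zeta$. Differentiating, and
integrating over both thicknesses, we find that the discs contribute
$Kf(z)$ to $s$, where
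\begin{align}
K&=2\pi G\rho^2\,\pi a^2L=1.178\times10^{-4}\ {\rm N/m},\\
f(z)&=\int_0^t\!\!\int_0^u\!\frac{d\zeta\,d\zeta'}{(z+\zeta+\zeta')^2}
=\ln\frac{(z+t)(z+u)}{z(z+t+u)}.
\end{align}
By Jensen's inequality $f''\ge6tu/[D+(t+u)/2]^4$ in $\Omega$, so
$Kf''\ge1.3$ N/m$^3$.

The real apparatus differs from this in three ways, each of which can be
bounded with Eq.~(\ref{lap}). First, the part of the infinite plate beyond
radius $b$ is missing. It lies at a lateral distance of at least
$\Lambda=b-a-R=25$ mm from the test disc. Using
$|p_1y_3-p_3y_1|\le p_1(D+t+u)+t|{\bf y}_\perp|$ and
$r\ge|{\bf y}_\perp|$, its contribution to $\nabla^2s$ is at most
\begin{equation}
Ktu\Big[\frac{6(D+t+u)}{\Lambda^5}+\frac{15\,t}{2L\Lambda^4}\Big]
<2\times10^{-4}\ {\rm N/m^3}.
\end{equation}
Second, there are further pairs of mass elements involving the near half
of the pendulum. For these
$p_1y_3-p_3y_1=p_1(q_3+x_3)-p_3(q_1+x_1)\ge0$, so they only increase
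$\nabla^2s$. Third, the far half contributes. There
$r\ge|p_1|+50\,{\rm mm}\ge|p_1|+|p_3|$, which gives
$|p_1y_3-p_3y_1|\le r^2$. Its contribution is therefore at most
$30G(0.1\,{\rm kg})(5\,{\rm kg})/(0.05\,{\rm m})^5<4\times10^{-3}$
N/m$^3$ in magnitude. Altogether
\begin{equation}
\nabla^2s\ge0.99\,Kf''>0\quad\hbox{in }\Omega .
\end{equation}
This verifies our assumption, and Eq.~(\ref{green}) gives
$S\ge0.99K[\langle f\rangle-f(z_0)]$.

To evaluate the average, note that $z$ and $x_\perp^2-2z^2$ are harmonic
and that $(z-d)(D-z)\ge0$. Hence $\langle z\rangle=z_0$ and
\begin{equation}
\langle x_\perp^2\rangle=2\langle(z-z_0)^2\rangle
\le2(z_0-d)(D-z_0)<3.4\ {\rm mm}^2. \label{lateral}
\end{equation}
The curved wall of $\Omega$ is thus drawn with probability below $0.034$.
Let $c(z)$ be the linear function that equals $f$ at $d$ and $D$. The
values $f(d)=0.6554$, $f(z_0)=0.1712$ and $f(D)=0.0311$ give
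$c(z_0)-f(z_0)=0.328$. To this accuracy $z_0$ maximizes $c-f$, which
vanishes on the flat faces of $\Omega$. Since
$\langle c\rangle=c(z_0)$,
\begin{equation}
\langle f\rangle-f(z_0)\ge0.328-0.034\times0.33>0.316,
\end{equation}
and therefore
\begin{equation}
\beta S\ge0.31K\beta>3.6\times10^{-17}\,{\rm N\,m}
\Big(\frac{l_s}{1\,\mu{\rm m}}\Big)^2. \label{signal}
\end{equation}
The whole RS torque between the discs at closest approach is about
$0.66K\beta$. Even a perfect knowledge of the Newtonian torque would
therefore gain only a factor of about $2.1$ in signal, or $1.5$ in $l_s$.

The remaining figures are estimates for a proposed instrument. We take
$n=10^4$ cycles of $1000$ s, or about four months. For the fibre we use
the torsion constant $\kappa=10^{-8}$ N\,m/rad of Ref.~\cite{azam} and the
quality factor $Q=1000$ of Ref.~\cite{lee}, at a temperature
$\Theta=300$ K. The thermal torque spectrum is
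$4k_B\Theta\kappa/(2\pi\nu Q)$ at frequency $\nu$ \cite{saulson}. The
mean square difference of adjacent time averages is $4\ln2$ times the
coefficient of $1/\nu$, which gives $2.7\times10^{-16}$ N\,m per cycle.
For gas damping we use Eq.~(15) of Ref.~\cite{dolesi}, with $10^{-6}$ Pa
of water vapour and the membrane $0.2$ mm from the test disc. The force
spectrum is $1.1\times10^{-27}$ N$^2$/Hz, which gives
$2.2\times10^{-16}$ N\,m per cycle.

The sampling term $V_i$ can be estimated without assuming that the
irregularities of the source are random. Let its mass per unit area
differ from the nominal value by at most $\rho\,\delta u$, in any pattern.
The normal field of this error is at most $2\pi G\rho\,\delta u$. A
lateral shift $\xi$ changes the footprint of the test disc over an area of
at most $4a\xi$. With the lever arm taken as $L$, the torque changes by at
most $4Kt\,\delta u\,\xi/(\pi a)$. Suppose $h_i$ contains only the smooth
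nominal torque and a fitted term linear in $z$, which absorbs the
difference between the two flat faces. Equation (\ref{lateral}) then gives
$V_i^{1/2}\approx7\times10^{-16}$ N\,m at worst, for
$\delta u=0.2\,\mu$m. A disc ten times less uniform would still cause no
bias, and its extra scatter could be reduced by fitting, as in the proof
of (B).

These three terms add in quadrature to $8\times10^{-16}$ N\,m. We allow a
total of $10^{-15}$ N\,m per cycle, to include readout and seismic noise.
The statistical error of the mean torque is then $10^{-17}$ N\,m.

Systematic effects that are harmonic in ${\bf x}$ cancel together with
Newtonian gravity. They include anything linear in the stage coordinates,
such as the tilt caused by the moving load. They also include the
interaction of fixed magnetic moments in the two bodies, whether remanent
or induced by a uniform ambient field. Induced moments of this kind gave
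the only significant systematic effect in Ref.~\cite{lee}.

What remains are departures from a rigid translation and a linear
readout. If the Newtonian torque has a gradient of at most $\Gamma$,
position errors of size $\delta x$ shift the mean by at most
$2\Gamma\delta x$. The axial field of the bare source is approximately
$2\pi G\rho u(1-z/b)$, so its gradient gives
$\Gamma_0\approx Ktu/b=8\times10^{-10}$ N. A rim of mass $m$ adds
$Gmz/b^3$ to the field, and cancels the gradient when $m$ is about twice
the mass of the disc. The rim is part of the source and needs no
metrology. We require only that it be trimmed in place to
$\Gamma\approx0.05\,\Gamma_0$. Positions read to $30$ nm then contribute
$2.4\times10^{-18}$ N\,m. A readout linear to $10^{-5}$ of the range
$\Gamma(D-d)$ contributes the same. The dependence on the attitude of the
source is of order $\Gamma_0a^2/L$ per radian, so control to
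$0.1\,\mu$rad leaves about $2\times10^{-18}$ N\,m. Parts of the stage that
follow only some of the coordinates are not covered by (A). At a distance
$r=1$ m, such a part of mass $m$ contributes of order
$GmI\langle x_\perp^2\rangle/r^5$, where
$I\approx2.5\times10^{-3}$ kg\,m$^2$ is the moment of inertia of the
pendulum. This is $6\times10^{-19}$ N\,m per kilogram.

Added in quadrature, these effects raise the error by less than $10\%$.
Equation (\ref{signal}) then gives a standard deviation of
$0.30\,\mu{\rm m}^2$ in $\beta$, so that the projected reach is
\begin{equation}
l_s=0.55\,\mu{\rm m}\ \ (1\sigma),\qquad
l_s=0.8\,\mu{\rm m}\ \ (2\sigma).
\end{equation}
At equal confidence this is a factor of $250$ in $\beta$, and $16$ in
$l_s$, below the limit of Ref.~\cite{tan}. It is more than two orders of
magnitude in $\beta$ below the projection of Ref.~\cite{azam}. We do not
claim a lower noise than is projected for a cryogenic instrument in orbit
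\cite{isles}. Statement (A) holds for a force as well as a torque,
however, and could remove the dependence of such an instrument on the
uniformity of its source.

We have shown that the dependence of a test of Newton's law on unknown
mass distributions can be removed exactly, and have found the most
precise way of doing so within a given range of motion. Statements
(A)--(C) and the signal bound (\ref{signal}) are derived results. The
sensitivity is a projection, and no measurement or simulation is
reported. It assumes that the stated noise and tolerances are met, and
that electrostatic and thermal disturbances of the membrane which follow
the source stay below a few times $10^{-18}$ N\,m. These conditions would
have to be checked in the apparatus, for example by repeating the run with
a light source disc of the same outline and coating.

\begin{thebibliography}{99}
\bibitem{rs} L. Randall and R. Sundrum, Phys. Rev. Lett. {\bf 83}, 4690
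(1999).
\bibitem{gt} J. Garriga and T. Tanaka, Phys. Rev. Lett. {\bf 84}, 2778
(2000); M. J. Duff and J. T. Liu, {\it ibid.} {\bf 85}, 2052 (2000).
\bibitem{callin} P. Callin and F. Ravndal, arXiv:hep-ph/0403302.
\bibitem{murata} J. Murata, T. Fujiie and S. Suzuki, arXiv:2605.18212.
\bibitem{adel} E. G. Adelberger {\it et al.}, Phys. Rev. Lett. {\bf 98},
131104 (2007). Their parameter is $\beta_3=\beta/(1\,{\rm mm})^2$.
\bibitem{tan} W.-H. Tan {\it et al.}, Phys. Rev. Lett. {\bf 124}, 051301
(2020).
\bibitem{lee} J. G. Lee {\it et al.}, Phys. Rev. Lett. {\bf 124}, 101101
(2020).
\bibitem{azam} M. Azam, M. Sami, C. S. Unnikrishnan and T. Shiromizu,
arXiv:0712.2118.
\bibitem{isles} H. J. Paik, M. V. Moody and V. A. Prieto-Gortcheva,
{\it ISLES: Probing Extra Dimensions Using a Superconducting
Accelerometer}, NASA document 20050186696. For a parallel-plate torsion
balance with feedback, see C. A. Hagedorn, Ph.D. thesis, University of
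Washington (2015).
\bibitem{paik} H. J. Paik, Phys. Rev. D {\bf 19}, 2320 (1979);
H. A. Chan, M. V. Moody and H. J. Paik, Phys. Rev. Lett. {\bf 49}, 1745
(1982).
\bibitem{boynton} P. E. Boynton {\it et al.}, arXiv:gr-qc/0609095; see
also arXiv:gr-qc/0403021.
\bibitem{tower} D. H. Eckhardt {\it et al.}, Phys. Rev. Lett. {\bf 60},
2567 (1988); J. Thomas {\it et al.}, {\it ibid.} {\bf 63}, 1902 (1989).
\bibitem{thomas} J. Thomas, Phys. Rev. D {\bf 40}, 1735 (1989).
\bibitem{kakutani} S. Kakutani, Proc. Imp. Acad. Tokyo {\bf 20}, 706
(1944); M. E. Muller, Ann. Math. Statist. {\bf 27}, 569 (1956).
\bibitem{fisher} R. A. Fisher, {\it The Design of Experiments} (Oliver
and Boyd, Edinburgh, 1935).
\bibitem{kiefer} J. Kiefer and J. Wolfowitz, Ann. Math. Statist.
{\bf 30}, 271 (1959).
\bibitem{ag} D. H. Armitage and S. J. Gardiner, {\it Classical Potential
Theory} (Springer, London, 2001). A function harmonic near a compact set
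with connected complement is a uniform limit of harmonic polynomials on
that set.
\bibitem{hkl} W. K. Hayman, D. Kershaw and T. J. Lyons, in
{\it Anniversary Volume on Approximation Theory and Functional Analysis}
(Birkh\"auser, Basel, 1984), p. 317.
\bibitem{cr} D. G. Chapman and H. Robbins, Ann. Math. Statist. {\bf 22},
581 (1951).
\bibitem{saulson} P. R. Saulson, Phys. Rev. D {\bf 42}, 2437 (1990).
\bibitem{dolesi} R. Dolesi {\it et al.}, Phys. Rev. D {\bf 84}, 063007
(2011), arXiv:1108.3254.
\end{thebibliography}

\end{document}
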